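\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ra}{\rightarrow}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\coo}{{\mathcal O}}
\newcommand{\cad}{{\mathcal D}}
\newcommand{\caf}{{\mathcal F}}
\newcommand{\cat}{{\mathcal T}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Ram}{Ram}

\begin{document}

\title[Uniformization by radicals and small coverings]
{Curves algebraically uniformized by radicals, but not through small coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}


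\begin{abstract}
Pirola and Schlesinger found a complex curve that has no solvable map to $\PP^1$, although a double covering of it has one. We show that the covering needed can be much more complicated. In every large genus $g$ there is a curve for which the least degree of a covering with a solvable map to $\PP^1$ is exactly $3780$. Every such covering has at least $cg$ branch points, where $c>0$ does not depend on $g$. Given $M$, the curve can be chosen so that such a covering, if it is itself solvable, has degree greater than $M$ and at least $cg^2$ branch points.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Zariski \cite{zariski}, a general complex curve of genus $g>6$ has no map to $\PP^1$ with solvable Galois group. A curve that has such a map, for instance any curve of genus at most $6$, is called {\em rationally uniformized by radicals}. Zariski went on to ask what happens if several values of the parameter may give the same point of the curve. Accordingly, $X$ is called {\em algebraically uniformized by radicals} if there is a covering $X'\ra X$ with $X'$ rationally uniformized by radicals. We call $X' \ra X$ a {\em uniformizing covering}. As far as we know, no curve has yet been shown to lack one.

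That the two notions differ is the main theorem of Pirola and Schlesinger \cite{ps}. Their example is a curve of genus $7$, constructed by Debarre and Fahlaoui \cite{df} on the second symmetric product of an elliptic curve. Pirola, Rizzi and Schlesinger \cite{prs} later found an example of genus $9$ on the second symmetric product of a curve of genus $2$. In both cases the inverse image of the curve in the cartesian product is a uniformizing covering of degree two. Thus a single square root removes the obstruction. For related work on solvable curves on surfaces and on solvable points, see \cite{dfz} and \cite{rawson}.

In this paper we show that the two notions can be much further apart. Let $\delta(X)$ be the least degree of a uniformizing covering of $X$. The theorem of \cite{ps} says that $\delta$ takes the value $2$. Let $m$ be $5$, or $3780$, or $q+1$ for a prime $13\leq q\leq 151$, and let $M$ be any positive integer. We prove in Theorem~\ref{main} that there are a constant $c>0$ and, in every sufficiently large genus $g$, a curve $Z$ such that:
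\begin{enumerate}
\item $Z$ is algebraically uniformized by radicals, and $\delta(Z)=m$;
\item every uniformizing covering of $Z$, of whatever degree, has at least $cg$ branch points, so that none is unramified;
\item every solvable uniformizing covering of $Z$ has degree greater than $M$ and at least $cg^2$ branch points.
\end{enumerate}
In particular, for algebraically uniformized curves there is no universal bound on the branching of a uniformizing covering, and no solvable extension of bounded degree turns algebraic into rational uniformization.

Our curves are not constructed on symmetric products. We start from a Galois covering $W\ra\PP^1$ with nonsolvable group $G$, such as the icosahedral one. We take an abelian covering $Y\ra W$ to which the action of $G$ lifts, branched over many general fibers, and put $X=Y/G$. If $W$ is uniformized by radicals, so is $Y$. The main point is that every uniformizing covering of $X$ of limited degree or limited genus factors through $Y/H$ for a solvable subgroup $H\subset G$ (Proposition~\ref{factor}). The curve $Z$ is a double covering of $X$, and the values of $m$ come from the icosahedron, from modular curves and from a Shimura curve.

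As in \cite{ps}, we use Zariski's bound on the fixed points of a primitive solvable group, recalled in Section~\ref{groups}. His count of moduli is not enough here, because the genus of a uniformizing covering is not bounded. We replace it by two arguments, given in Section~\ref{solvable}. The first rests on a genus inequality proved in Section~\ref{moving}. That inequality adapts the method of Clemens \cite{clemens} and Ein \cite{ein} for curves on general hypersurfaces; see \cite{chen,rousseau} for its logarithmic and orbifold forms. For genus estimates on fiber products of coverings, compare \cite{pakovich}.

We do not answer Zariski's question, and we do not know whether our curves have any solvable uniformizing covering at all. Nor do we know whether the finite values of $\delta$ are bounded. Corollary~\ref{dichotomy} shows that, if they are, then almost all modular curves of prime level are not algebraically uniformized by radicals.

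\vspace{.2in}
\noindent {\bf Notation and terminology.}
Curves are smooth, projective and connected over $\CC$, and a covering is a nonconstant morphism of curves. We write $e_\pi(z)$ for the ramification index of a covering $\pi$ at $z$, $\Ram(\pi)$ for its ramification divisor, and $R(\pi)$ for the degree of this divisor. The Galois group of $\pi$ is that of its Galois closure, and $\pi$ is solvable if this group is. A composition of two coverings is solvable if and only if both are. A covering of degree at least $2$ is primitive if it has no nontrivial factorization.

Suppose $\pi:C\ra B$ has degree $d$, and $u$ is a nonconstant function with $\CC(C)=\CC(B)(u)$. By Riemann--Hurwitz, the Castelnuovo--Severi inequality \cite[Theorem 3.11.3]{stich} can be written
\begin{equation}\label{cs}
R(\pi)\leq 2(d-1)\deg u .
\end{equation}
For a finite group $G$, we denote by $G^{\infty}$ the last term of its derived series, and by $\mu(G)$ the least index of a solvable subgroup.

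\section{Affine groups}\label{groups}

The first statement is Zariski's bound, cf.\ \cite[Propositions 2.2 and 3.1]{ps}. We include the proof because we need a slightly weaker hypothesis.

\begin{prop}\label{zar}
Let $\pi$ be a primitive covering of degree $d$ with $r$ branch points. If its Galois group has a nontrivial solvable normal subgroup, then $R(\pi)\geq rd/4$.
\end{prop}
\begin{proof}
The Galois group has a nontrivial abelian normal subgroup $A$. By primitivity $A$ is transitive on the general fiber, hence regular. If $\gamma\neq 1$ fixes a point $x$, its fixed points are the points $ax$ with $a\in A$ centralizing $\gamma$, and these $a$ form a proper subgroup of $A$. So the local monodromy at a branch point moves at least $d/2$ points. A cycle of length $e\geq2$ contributes $e-1\geq e/2$ to $R(\pi)$.
\end{proof}

Now let $G$ be a finite nonsolvable group and $p$ an odd prime not dividing $|G|$. Put
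$$
V=\FF_p[G]\Big/\FF_p\sum_{\gamma\in G}\gamma, \qquad \widehat G=V\rtimes G,
$$
and let $v\in V$ be the class of $1_G$. The vector $v$ generates the $G$-module $V$, its stabilizer in $G$ is trivial, and $V^G=0$.

\begin{lemma}\label{inertia}
Let $H\subset G$ be a nonsolvable subgroup, and let $H'\subset\widehat G$ be a subgroup with $(H')^\infty=H^\infty$. Then $H'$ meets every conjugate of $\langle v\rangle$ trivially.
\end{lemma}
\begin{proof}
The conjugates of $\langle v\rangle$ are the groups $\langle\gamma v\rangle$ of order $p$, with $\gamma\in G$. If $\gamma v\in H'$, then $\gamma v$ normalizes $H^\infty$. The commutators of $\gamma v$ with elements of $H^\infty$ then lie in $V\cap H^\infty=\{1\}$. So the nontrivial group $H^\infty$ fixes the vector $\gamma v$, which is impossible.
\end{proof}

\section{Moving the branch points}\label{moving}

In this section and the next we fix a prime $p$ and a set $S=\{a_1,\dots,a_s\}$ of $s\geq 600$ complex numbers that are algebraically independent over $\QQ$.

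\begin{defn}
A covering $u:C\ra\PP^1$ is {\em divisible} if $p$ divides $e_u(z)$ for every $z\in u^{-1}(S)$.
\end{defn}

If $u$ is divisible, so is its composition with any covering $C'\ra C$, and
\begin{equation}\label{half}
\sum_{u(z)=a}(e_u(z)-1)\geq \frac{\deg u}{2}\qquad\mbox{for every } a\in S.
\end{equation}
In particular
\begin{equation}\label{crude}
2g(C)-2\geq \left(\frac s2-2\right)\deg u .
\end{equation}

Choose derivations $\partial_1,\dots,\partial_s$ of the field $\CC$ such that $\partial_j a_j=1$ and $\partial_ja_i=0$ for $i\neq j$. On a curve $C$, each $\partial_j$ extends locally to a derivation of $\coo_C$, as one sees using an \'etale coordinate. Let $\cad$ be the sheaf of derivations $\theta$ of $\coo_C$ whose restriction to $\CC$ has the form $\sum h_j\partial_j$ with $h_j\in\coo_C$. The map $\theta\mapsto(\theta a_1,\dots,\theta a_s)$ gives an exact sequence
$$
0\ra\cat_C\ra\cad\ra\coo_C^{\,s}\ra0 .
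$$
For $J\subset\{1,\dots,s\}$, let $\cad_J\subset\cad$ be defined by $\theta a_j=0$ for all $j\notin J$. It is a vector bundle of rank $|J|+1$ and degree $2-2g(C)$.

A covering $x:C\ra\PP^1$ induces an $\coo_C$-linear map $\cad\ra x^*\cat_{\PP^1}$, sending $\theta$ to $\theta(x)\,\partial/\partial x$; at a pole of $x$ one uses the coordinate $1/x$. By the Leibniz rule, every $\theta\in\cad_z$ sends $\mm_z^e$ into $\mm_z^{e-1}$. Hence
\begin{equation}\label{cong}
\theta(x)\equiv\theta(a_j) \pmod{\mm_z^{\,e_x(z)-1}} \qquad\mbox{if } x(z)=a_j .
\end{equation}

\begin{prop}\label{many}
Let $x_1,\dots,x_K:C\ra\PP^1$ be distinct divisible coverings of the same degree $D$. Then
$$
2g(C)-2\geq \frac{KD(s-4K)}{2}.
$$
\end{prop}
\begin{proof}
Let $\caf$ be the image of the map $\Phi:\cad\ra\bigoplus_i x_i^*\cat_{\PP^1}$, and let $\rho\leq K$ be its rank. Since $\caf$ injects into a sum of $\rho$ of the summands, $\deg\caf\leq2KD$. As $\Phi$ is injective on $\cat_C$, there is a set $J$ with $\rho-1$ elements such that $\Phi$ is injective on $\cad_J$. Then $Q=\caf/\Phi(\cad_J)$ is a torsion sheaf, and
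\begin{equation}\label{upper}
\mbox{length}\,Q\leq 2KD+2g(C)-2 .
\end{equation}

Fix $z\in C$ and write $e_i=e_{x_i}(z)$. Let $I$ be the set of $i$ such that $x_i(z)=a_j$ for some $j\notin J$. For each value $a_j$ that occurs, choose one such $i$ with $e_i$ maximal, and let $I'\subset I$ be the set of chosen indices. Consider the map
$$
\cad_z\ra\coo_z^{I'},\qquad\theta\mapsto(\theta x_i)_{i\in I'} .
$$
The values $x_i(z)$, $i\in I'$, are distinct, and $e_i\geq2$. So by (\ref{cong}) this map is surjective modulo $\mm_z$, hence surjective. It factors through $\caf_z$, and by (\ref{cong}) it sends $(\cad_J)_z$ into $\bigoplus\mm_z^{e_i-1}$. Therefore
$$
\mbox{length}\,Q_z\geq\sum_{i\in I'}(e_i-1)\geq\sum_{i\in I}(e_i-1)-\sum_{i\in I\smallsetminus I'}e_i .
$$
For each $i\in I\smallsetminus I'$ there is $l\in I'$ such that $x_i-x_l$ vanishes at $z$ to order at least $e_i$. Each of the $K(K-1)/2$ nonzero functions $x_i-x_l$, $i<l$, has at most $2D$ zeros counted with multiplicity. Summing over $z$ and using (\ref{half}), we get
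$$
\mbox{length}\,Q\geq \frac{K(s-K+1)D}{2}-K(K-1)D .
$$
Together with (\ref{upper}) this gives $2g(C)-2\geq KD(s-3K-1)/2$.
\end{proof}

\begin{prop}\label{few}
Let $u:C\ra\PP^1$ be divisible of degree $D$, and let $\alpha:C\ra A$ be a covering. Suppose there is a covering $y:A\ra\PP^1$ with at most $15$ branch points. Then
$$R(\alpha)+2D\geq \frac{sD}{6}.$$
\end{prop}
\begin{proof}
The combinations $\sum_{j\leq 2s/3}c_j\partial_j$, with $c_j\in\CC$, that kill the finite branch points of $y$ form a vector space of dimension at least $2s/3-16\geq s/3$. Let $\partial$ be a general element of it. Then $\partial a_j\neq0$ for at least $s/3$ values of $j$, and $\partial a_j=0$ for at least $s/3$ values of $j$. Let $\theta$ be the derivation of $\CC(C)$ that extends $\partial$ and kills $y$. It preserves $\CC(A)$.

We claim $\theta$ preserves the local ring of each point $w\in A$. Write $\theta=\theta_0+h\,d/d\sigma$ on $\CC(A)$, where $\sigma$ is a local parameter and $\theta_0$ is an extension of $\partial$ regular at $w$. Let $y_1$ be $1/y$ if $w$ is a pole of $y$, let it be $y-y(w)$ if $y$ is finite and ramified at $w$, and let it be $y$ otherwise. In all cases $\theta y_1=0$, the function $dy_1/d\sigma$ has order $e_y(w)-1$, and $\theta_0y_1$ has at least that order. So $h$ is regular at $w$, which proves the claim.

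Now let $z\in C$ lie over $w$, and let $\tau$ be a local parameter at $z$. Write $\theta=\theta_1+h_1\,d/d\tau$ with $\theta_1\in\cad_z$. Since $\theta\sigma$ is regular, $\tau^{e_\alpha(z)-1}\theta$ belongs to $\cad_z$. Thus $\theta(u)$ defines a global section of the line bundle $u^*\cat_{\PP^1}(\Ram(\alpha))$, whose degree is $2D+R(\alpha)$.

We apply (\ref{cong}) to $\tau^{e_\alpha(z)-1}\theta$. If $\theta(u)\neq0$, our section vanishes to order at least $e_u(z)-1$ at every $z$ lying over an $a_j$ with $\partial a_j=0$. If $\theta(u)=0$, then $e_\alpha(z)\geq e_u(z)$ at every $z$ lying over an $a_j$ with $\partial a_j\neq0$. In either case the inequality follows from (\ref{half}).
\end{proof}

\section{Solvable maps and divisible coverings}\label{solvable}

The first result improves the linear bound (\ref{crude}) to a quadratic one. It puts no restriction on the degrees, or on the number of radicals.

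\begin{prop}\label{genus}
Let $t:C\ra\PP^1$ be solvable and let $u:C\ra\PP^1$ be divisible of degree $D$. If $\CC(C)=\CC(t,u)$, then
$$
2g(C)-2\geq\frac{s^2D}{800}.
$$
\end{prop}
\begin{proof}
Put $K=\lfloor s/24\rfloor$, so that $K\geq s/25>1$. By (\ref{cs}) and (\ref{crude}), $\deg t\geq s/4-1\geq K$. Writing $t$ as a composition of primitive coverings, we find a factorization
$$
C\stackrel{\alpha}{\longrightarrow}A\stackrel{\pi}{\longrightarrow}B\longrightarrow\PP^1
$$
in which $\alpha$ has degree $k<K$, while $\pi$ is primitive and solvable of degree $d$, and $dk\geq K$. The function $u$ generates $\CC(C)$ over $\CC(B)$ and over $\CC(A)$. By (\ref{cs}),
\begin{equation}\label{ralpha}
R(\alpha)\leq2(k-1)D .
\end{equation}

Let $r$ be the number of branch points of $\pi$, and let $\widetilde A\ra B$ be its Galois closure, of degree $\tilde d$. We claim that
\begin{equation}\label{closure}
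\frac{2g(\widetilde A)-2}{\tilde d}\leq 2g(B)-2+r\leq 8\,\frac{2g(A)-2}{d}.
\end{equation}
The first inequality follows from Riemann--Hurwitz. By Proposition~\ref{zar},
$$\frac{2g(A)-2}{d}\geq 2g(B)-2+\frac r4,$$
which gives the second one if $g(B)\geq1$ or $r\geq16$. In the remaining case Proposition~\ref{few} and (\ref{ralpha}) give $k\geq s/12$, contrary to $k<K$. This proves the claim.

Choose $K$ distinct $\CC(B)$-embeddings of $\CC(C)$ in an algebraic closure of $\CC(\widetilde A)$. Let $E$ be the curve whose function field is generated by their images and $\CC(\widetilde A)$. The embeddings define coverings $f_1,\dots,f_K:E\ra C$, all of the same degree $n$, and $E\ra B$ has degree $ndk$. The coverings $u\circ f_i$ are distinct and divisible, so Proposition~\ref{many} gives
\begin{equation}\label{lowE}
2g(E)-2\geq \frac{KnD(s-4K)}{2}.
\end{equation}

To bound $g(E)$ from above, let $\beta:E\ra\widetilde A$ be the natural map and let $z\in E$. Denote by $e$, $\tilde e$, $e_i'$, $e_i$ the ramification indices over $B$ of the points $z$, $\beta(z)$, $f_i(z)$, $\alpha f_i(z)$. Then $e_i$ divides $\tilde e$, and by Abhyankar's lemma $e$ is the least common multiple of $\tilde e,e'_1,\dots,e'_K$. So if $\beta$ is ramified at $z$, then $e_i'\geq2e_i$ for some $i$. The multiplicity of $z$ in $f_i^*\Ram(\alpha)$ is then
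$$
\frac e{e_i}-\frac e{e_i'}\geq\frac{e}{2e_i}\geq\frac{e}{2\tilde e}=\frac{e_\beta(z)}2 .
$$
Therefore $R(\beta)\leq2KnR(\alpha)\leq4K^2nD$. By (\ref{closure}) and Riemann--Hurwitz,
$$
2g(E)-2\leq 8nk(2g(A)-2)+4K^2nD\leq 8n(2g(C)-2)+4K^2nD .
$$
Comparing with (\ref{lowE}), we obtain
$$16(2g(C)-2)\geq KD(s-12K)\geq \frac{s^2D}{50}. \qedhere$$
\end{proof}

In the second result the degree of $u$ is bounded, but the genus is arbitrary.

\begin{prop}\label{degree}
For every $D$ there is a number $s_0(D)$ such that the following holds when $s>s_0(D)$. Let $u:C\ra\PP^1$ be divisible of degree at most $D$, and suppose that $p\nmid e_u(z)$ whenever $u(z)\notin S$. Then $u$ factors through every primitive solvable covering $\pi:C\ra B$.
\end{prop}
\begin{proof}
Suppose $u$ does not factor through $\pi$, and let $d=\deg\pi$. By primitivity $\CC(C)=\CC(B)(u)$. Let $\CC(B_0)\subset\CC(B)$ be the field generated over $\CC$ by the coefficients of the minimal polynomial of $u$, and put $\CC(C_0)=\CC(B_0)(u)$. Then $\pi_0:C_0\ra B_0$ has degree $d$, and $C$ is the normalization of $C_0\times_{B_0}B$. The coverings $B\ra B_0$ and $C\ra C_0$ have the same degree, which is at most $D$. We write $u_0$ for $u$ regarded as a function on $C_0$.

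We first show that $(\pi_0,u_0)$ depends on a bounded number of parameters. The coefficients of the minimal polynomial have poles bounded by the divisor $\pi_{0*}u_0^*(\infty)$, of degree at most $D$. So $B_0$ is birational to a projective curve of degree at most $D$, and $g(B_0)\leq D^2$.

Let $r$ be the number of branch points of $\pi_0$. By (\ref{cs}), $R(\pi_0)\leq2dD$. If $d\leq D!$, this gives $r\leq2D\cdot D!$. Suppose $d>D!$. The Galois group $G_0$ of $\pi_0$ contains that of $\pi$ with index at most $D$. So $G_0$ is primitive, and it has a solvable normal subgroup of index at most $D!$. This subgroup is nontrivial because $|G_0|\geq d$. Proposition~\ref{zar} now gives $r\leq8D$. Thus $r$ is bounded in terms of $D$ in both cases.

The curve $B_0$ and the branch points of $\pi_0$ are defined over an algebraically closed subfield of $\CC$ of transcendence degree at most $3D^2+r$ over $\QQ$. The covering $\pi_0$ is defined over the same field. The function $u_0$ is determined by its zeros, its poles and a constant. Hence $C_0$, $B_0$, $\pi_0$ and $u_0$ are all defined over an algebraically closed field $L\subset\CC$ whose transcendence degree is bounded by a number $\ell(D)$ depending only on $D$.

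Let $a\in S\smallsetminus L$, and choose $z\in C$ over $a$. Its images $z_0\in C_0$ and $b_0\in B_0$ are not $L$-rational, and neither is any point of $\pi_0^{-1}(b_0)$. So $\pi_0$ and $u_0$ are unramified along this fiber. Moreover $u_0$ takes $d$ distinct finite values on it, none of them in $L$, because the coefficients and the discriminant of the minimal polynomial belong to $L(B_0)$.

Pick $z_0'\neq z_0$ in this fiber, and let $z'\in C$ be the point over $(z_0',\pi(z))$. Both $e_u(z)$ and $e_u(z')$ equal the ramification index of $B\ra B_0$ at $\pi(z)$. So $p$ divides $e_u(z')$, and by hypothesis $a'=u(z')$ lies in $S$. Thus $a$ and $a'$ are distinct elements of $S\smallsetminus L$. They are algebraically dependent over $L$, since both are algebraic over $L(b_0)$, which has transcendence degree one over $L$.

Pairwise algebraic dependence over $L$ therefore partitions $S\smallsetminus L$ into classes with at least two elements each. So $L(S)$ has transcendence degree at most $\ell(D)+s/2$ over $\QQ$. Since $S$ is algebraically independent, $s\leq2\ell(D)$, and we may take $s_0(D)=2\ell(D)$.
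\end{proof}

\section{The construction}\label{construction}

Let $W\ra\PP^1$ be a Galois covering with nonsolvable group $G$ and branch locus $T$. Let $p$, $V$, $v$, $\widehat G$ be as in Section~\ref{groups}, and let $S$ be as in Section~\ref{moving}, disjoint from $T$.

Choose standard generators of the fundamental group of $\PP^1\smallsetminus(T\cup S)$, with product $1$, listing the loops around $T$ first. The monodromy of $W$ sends the loops around $T$ to generators $\gamma_1,\dots,\gamma_r$ of $G$ with product $1$, and the other loops to $1$. Since $p$ is odd, there are nonzero $c_1,\dots,c_s\in\FF_p$ with sum zero. The elements
$$
\gamma_1,\dots,\gamma_r,\ c_1v,\dots,c_sv
$$
generate $\widehat G$ and have product $1$. By Riemann's existence theorem they define a Galois covering $Y\ra\PP^1$ with group $\widehat G$, and $Y/V=W$. We put
$$
X=Y/G,
$$
and let $u:X\ra\PP^1$ be the induced covering, of degree $|V|$. Its ramification indices equal $p$ over $S$, and divide $|G|$ elsewhere.

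If $H\subset G$ is solvable, then so is $V\rtimes H$. Hence $Y/H\ra W/H$ is a solvable covering. The next proposition says that a uniformizing covering of $X$ must pass through one of the curves $Y/H$, unless both its degree and its genus are large.

\begin{prop}\label{factor}
Let $M$ be a positive integer, and suppose $p>M$ and $s>s_0(M|V|)$. Let $f:X'\ra X$ be a uniformizing covering of degree $n$ such that
$$
n\leq M \qquad\mbox{or}\qquad 2g(X')-2<\frac{s^2n}{800}.
$$
Then $f$ factors through $Y/H\ra X$ for some solvable subgroup $H\subset G$.
\end{prop}
\begin{proof}
Let $t:X'\ra\PP^1$ be solvable, and let $C$ be the curve with function field $\CC(t,u)\subset\CC(X')$. The coverings $X'\ra C$ and $t:C\ra\PP^1$ are solvable.

Embed $\CC(X')$ and $\CC(Y)$ in an algebraic closure of $\CC(X)$. Let $\Gamma$ be the absolute Galois group of $\CC(u)$, and let $\varphi:\Gamma\ra\widehat G$ be the restriction map. Let $U\subset U'\subset\Gamma$ be the subgroups fixing $\CC(X')$ and $\CC(C)$, and put $H=\varphi(U)$ and $H'=\varphi(U')$. Then $H\subset G$, and $f$ factors through $Y/H$. We assume that $H$ is not solvable and derive a contradiction.

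Since $X'\ra C$ is solvable, $U$ contains a normal subgroup of $U'$ with finite solvable quotient. So $(H')^\infty\subset H\subset H'$, whence $(H')^\infty=H^\infty$. The ramification indices of $u:C\ra\PP^1$ over $S$ have the form $[I:I\cap U']$, where $I\subset\Gamma$ is an inertia group and $\varphi(I)$ is conjugate to $\langle v\rangle$. By Lemma~\ref{inertia}, $I\cap U'$ is contained in $I\cap\ker\varphi$, which has index $p$ in $I$. Thus $u:C\ra\PP^1$ is divisible.

Proposition~\ref{genus} applies to $C$. Together with Riemann--Hurwitz for $X'\ra C$, it gives $2g(X')-2\geq s^2n|V|/800$. So we must have $n\leq M$. Then the ramification indices of $f$ are smaller than $p$. Hence those of $u\circ f$ outside $S$ are prime to $p$, and so are those of $u:C\ra\PP^1$. The latter covering has degree at most $M|V|$.

By (\ref{crude}) the curve $C$ is not rational, so $t:C\ra\PP^1$ factors through a primitive solvable covering $\pi:C\ra B$. By Proposition~\ref{degree}, $u$ also factors through $\pi$. This contradicts $\CC(C)=\CC(t,u)$.
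\end{proof}

We now exhibit the coverings $W$ to which the construction will be applied.

\begin{prop}\label{examples}
Let $m$ be $5$, or $3780$, or $q+1$ for a prime $13\leq q\leq151$. There are a Galois covering $W\ra\PP^1$ with nonsolvable group $G$, and a solvable subgroup $H$ of index $\mu(G)=m$, such that $W/H$ is rationally uniformized by radicals.
\end{prop}
\begin{proof}
For $m=5$ take $G=A_5$ acting on $W=\PP^1$, and $H=A_4$.

If $q=8$ or $q\geq13$, no proper subgroup of $\PSL_2(\FF_q)$ has index less than $q+1$ \cite[II.8.28]{huppert}. The Borel subgroup is solvable of index $q+1$, so $\mu(\PSL_2(\FF_q))=q+1$.

For $m=q+1$ take the modular curve $W=X(q)$ over the $j$-line, and let $H$ be the Borel subgroup. The curve $W/H=X_0(q)$ has genus at most $(q+1)/12<13$. Its quotient by the Fricke involution then has genus at most $6$, so it has a map of degree at most $4$ to $\PP^1$.

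For $m=3780$ we use standard facts on Shimura curves, for which see \cite{vigneras}, \cite{elkies} and \cite[\S1]{voight}. The field $F=\QQ(\cos(2\pi/7))$ has narrow class number one. Let $\coo$ be a maximal order in a quaternion algebra over $F$ ramified exactly at two real places. The units of $\coo$ of reduced norm one, modulo $\pm1$, form the $(2,3,7)$ triangle group $\Delta$. In $F$ the prime $2$ is inert, while $13$ and $29$ split. Let $\mathfrak N$ be a product of three prime ideals of norms $8$, $13$ and $29$. By strong approximation, reduction modulo $\mathfrak N$ maps $\Delta$ onto
$$
G=\PSL_2(\FF_8)\times\PSL_2(\FF_{13})\times\PSL_2(\FF_{29}).
$$
Let $W\ra\PP^1$ be the corresponding Galois covering, and let $H$ be the product of the Borel subgroups. A solvable subgroup of $G$ lies in the product of its projections, so
$$\mu(G)=[G:H]=9\cdot14\cdot30=3780.$$

The quotient $W/H$ is the Shimura curve $X_0(\mathfrak N)$, and by Riemann--Hurwitz $2g(W/H)-2\leq3780/42=90$. Because the narrow class number is one, each prime dividing $\mathfrak N$ gives a holomorphic Atkin--Lehner involution of $X_0(\mathfrak N)$. These generate a group of automorphisms isomorphic to $(\mathbb Z/2)^3$. The genus $g^*$ of the quotient satisfies $2g^*-2\leq90/8<12$. So $g^*\leq6$, and $W/H$ is rationally uniformized by radicals.
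\end{proof}

\section{Conclusion}\label{conclusion}

\begin{prop}\label{general}
Let $W\ra\PP^1$ be a Galois covering with nonsolvable group $G$, and let $M$ be a positive integer. There is $c>0$ such that, for every sufficiently large $g$, some curve $Z$ of genus $g$ has the following properties.
\begin{enumerate}
\item For every solvable $H\subset G$, there is a covering $Z_H\ra Z$ of degree $[G:H]$ such that $Z_H$ is a solvable covering of $W/H$.
\item Every uniformizing covering of $Z$ has degree at least $\mu(G)$ and at least $cg$ branch points.
\item Every solvable uniformizing covering of $Z$ has degree greater than $M$ and at least $cg^2$ branch points.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume that $M\geq|G|$, and that $W$ is unramified over $0$ and $\infty$. Fix a prime $p>2M$. Let $W_s\ra\PP^1$ be the pull back of $W$ by the $s$-th power map of $\PP^1$. It is connected, because the power map is totally ramified over $0$. So it is Galois with group $G$, and the coverings $W_s/H\ra W/H$ are cyclic. Each branch point of $W$ gives $s$ branch points of $W_s$, with the same local monodromy up to conjugacy.

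Apply the construction of Section~\ref{construction} to $W_s$ and a set $S$ with $s$ elements. We obtain $Y\ra X$, and by Riemann--Hurwitz
$$
2g(X)-2=\lambda s-2|V|,
$$
where $\lambda$ is a positive integer. Neither $\lambda$ nor $V$ depends on $s$. Given a large $g$, choose $s$ so that $b=g-2g(X)+1$ satisfies $1\leq b\leq\lambda$. Then $s/g$ tends to $1/\lambda$ as $g$ grows. With $c=1/(500\lambda^2)$ we have, for large $g$,
\begin{equation}\label{large}
s>\max\{600,\,s_0(2M|V|)\},\qquad s\geq cg,\qquad 2g-2+cg^2<\frac{s^2}{400}.
\end{equation}

Let $Z\ra X$ be a double covering branched at $2b$ points over which $Y\ra X$ is unramified. Then $Z$ has genus $g$, and $Y\times_XZ$ is a connected Galois covering of $Z$ with group $G$. Its quotient $Z_H$ by $H$ is a double covering of $Y/H$. For solvable $H$, each of the maps $Z_H\ra Y/H\ra W_s/H\ra W/H$ is solvable. This proves the first property.

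Let $f:Z'\ra Z$ be a uniformizing covering of degree $n$ with $N$ branch points. If $n>M$ and $N\geq cg^2$, there is nothing to prove. So assume that $n\leq M$ or $N<cg^2$. We have $2g(Z')-2\leq n(2g-2+N)$. By (\ref{large}), Proposition~\ref{factor} applies, with $2M$ in place of $M$, to the covering $Z'\ra X$ of degree $2n$. Hence $Z'\ra X$ factors through $Y/H$ for some solvable $H$, and $f$ factors through $Z_H$. In particular $n\geq\mu(G)$.

Let $H_0$ be the intersection of the conjugates of $H$ in $G$. The Galois group of $f$ maps onto $G/H_0$, which is not solvable. So $f$ is not solvable.

Finally, the inertia groups of $W\ra\PP^1$ generate $G$, so one of them is not contained in $H_0$. Therefore at least $s$ of the elements $\gamma_i$ attached to $W_s$ lie outside $H_0$. Each of them fixes a point of $Y$ over the corresponding branch point of $W_s$. The images of these points in $X$ are distinct branch points of $Y/H_0\ra X$, which is the Galois closure of $Y/H\ra X$. So they are branch points of $Z'\ra X$. Since $Z\ra X$ is unramified over them, $N\geq s\geq cg$.
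\end{proof}

\begin{thm}\label{main}
Let $m$ be $5$, or $3780$, or $q+1$ for a prime $13\leq q\leq151$, and let $M$ be a positive integer. There is $c>0$ such that, for every sufficiently large $g$, some curve $Z$ of genus $g$ has the following properties.
\begin{enumerate}
\item $Z$ is algebraically uniformized by radicals, and the least degree of a uniformizing covering of $Z$ is exactly $m$.
\item Every uniformizing covering of $Z$ has at least $cg$ branch points. In particular, no unramified covering of $Z$ is rationally uniformized by radicals.
\item Every solvable uniformizing covering of $Z$ has degree greater than $M$ and at least $cg^2$ branch points.
\end{enumerate}
\end{thm}
\begin{proof}
Take $W$ and $H$ from Proposition~\ref{examples}, and apply Proposition~\ref{general}. The covering $Z_H\ra Z$ is uniformizing, and its degree is $m=\mu(G)$.
\end{proof}

\begin{corollary}\label{dichotomy}
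Either $\delta$ takes arbitrarily large finite values, or for all but finitely many primes $q$ the modular curve $X_0(q)$ is not algebraically uniformized by radicals.
\end{corollary}
\begin{proof}
Suppose $q\geq13$ and $X_0(q)$ is algebraically uniformized by radicals. Then so is every solvable covering of it, as one sees by taking a component of a fiber product. Proposition~\ref{general}, applied to $W=X(q)$, gives a curve $Z$ with $q+1\leq\delta(Z)<\infty$.
\end{proof}

\begin{remark}
In the proof of Proposition~\ref{general} one can also fix a large $s$ and let $b$ grow. The assertions on degrees remain valid, because the case $n\leq M$ of Proposition~\ref{factor} does not involve the genus. By de Franchis' theorem the curves $Z$ then have $2b=2g-4g(X)+2$ moduli. So for each $m$ in Theorem~\ref{main}, there is a family of curves of genus $g$ with $\delta=m$ that has $2g-O(1)$ moduli.
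\end{remark}

\end{document}
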